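\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\CT}{\mathrm{CT}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\centerline{\Large\bfseries Correspondences between the Barth--Nieto quintic}
\centerline{\Large\bfseries and van Straten's quintics}

\vskip 30pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bfseries Abstract.} {\footnotesize
Two $S_6$-symmetric quintic threefolds found by van Straten, one of them with
130 nodes, carry the same Galois representation as the Barth--Nieto quintic.
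Tate's conjecture predicts algebraic correspondences between the three
varieties. Hulek, Spandaw, van Geemen and van Straten left their existence
open. We prove that they exist over $\QQ$, and we do the same for three other
rigid Calabi--Yau threefolds of level 6. The Tate conjecture follows, in every
codimension, for all products of rigid models of these varieties. The method
also gives a cycle realizing the Jacquet--Langlands transfer of the newform of
weight 4 and level 6.}

\section{Introduction}

Let $\sigma_i$ be the elementary symmetric functions of $x_0,\dots,x_5$, and
consider the quintic threefolds
$$
N=\{\sigma_1=\sigma_5=0\},\qquad
M_e=\{\sigma_1=e\sigma_5+\sigma_2\sigma_3=0\}
$$
in $\PP^5$. The first is the Barth--Nieto quintic. Hulek, Spandaw, van Geemen
and van Straten \cite{HSGS} proved that its Calabi--Yau model $Y$ is rigid, and
that $H^3(Y)$ is the Galois representation $\rho_f$ of the newform
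$$
f=\bigl(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau)\bigr)^2\in S_4(\Gamma_0(6)).
$$
They call a variety over $\QQ$ a \emph{relative} of $N$ if $\rho_f$ occurs in
the third cohomology of a smooth projective model. By Tate's conjecture each
such occurrence should be induced by an algebraic cycle. They found the cycles
for three relatives: a double cover $\widetilde N$ of $N$, the fibre square $W$
of the universal elliptic curve over $X_1(6)$, and Verrill's threefold
$\mathcal Z_{A_3}$. Their list contains two more, van Straten's quintics $M_1$
and $M_{-2}$ \cite{vS}. The first has 130 nodes and the second is singular
along 15 lines. For these two the problem was left open.

Since then the modularity statement has been greatly generalized. It holds for
all rigid Calabi--Yau threefolds over $\QQ$ \cite{Di,GY}, and the Kloosterman
motives, which are the analogues of $H^3(Y)$ in higher dimension, are
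potentially automorphic \cite{FSY}. These results produce no cycles.
Meanwhile further rigid relatives have appeared. Hulek and Verrill \cite{HV}
found
$$
X_9\colon\ (x_1+\dots+x_5)(x_1^{-1}+\dots+x_5^{-1})=9
$$
and showed that it is not birational to $N$. Meyer's list \cite{Me} of rigid
double octics contains two of level 6:
\begin{align*}
X_{240}\colon\ u^2&=-2xyzt(x+y+z)(x+y-z+t)(x-y+z+t)(x-y-z-t),\\
X_{245}\colon\ u^2&=-2xyzt(x+y+z)(y+z+t)(x-y-t)(x-y+z+t).
\end{align*}
Cynk and van Straten \cite{CvS} compared their periods numerically with those
of $f$. Our main result covers all five varieties.

\bigskip

\noindent{\bfseries Theorem \ref{main}} \emph{Let $X$ be a smooth projective
model over $\QQ$ of $M_1$, $M_{-2}$, $X_9$, $X_{240}$ or $X_{245}$. Then some
$3$-cycle on $Y\times X$, defined over $\QQ$, induces an injection
$H^3(Y)\to H^3(X)$. In particular, any two of the relatives of $N$ named in
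\cite{HSGS} are in correspondence over $\QQ$.}

\bigskip

Call a smooth projective threefold \emph{rigid} if $b_1=h^{2,0}=0$ and
$b_3=2$. Rigid models over $\QQ$ of $N$, $\widetilde N$, $M_1$, $X_9$,
$X_{240}$ and $X_{245}$, with $H^3\cong\rho_f$, are given in
\cite{HSGS,vS,HV,Me}.

\bigskip

\noindent{\bfseries Corollary \ref{tate}} \emph{The Tate conjecture holds, in
every codimension and over every number field, for every finite product of
rigid models over $\QQ$ of the relatives named above.}

\bigskip

The form $f$ is new at 2 and 3, so it transfers to the quaternion algebra of
discriminant 6 over $\QQ$. Let $\cO$ be a maximal order and $\cO^1$ its group
of units of norm 1. For a torsion-free subgroup $\Lambda\subset\cO^1$ of finite
index, let $A_\Lambda$ be the total space of the universal abelian surface over
the Shimura curve $\Lambda\backslash\mathbb H$.

\bigskip

\noindent{\bfseries Theorem \ref{JL}} \emph{Some $3$-cycle on
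$Y\times A_\Lambda$ maps $H^3(Y)$ isomorphically onto the Hodge structure in
$H^3(A_\Lambda)$ attached to the Jacquet--Langlands transfer of $f$.}

\bigskip

For the general question whether this transfer is induced by cycles see
\cite{IP}. Kummer surfaces over this Shimura curve were described explicitly by
Besser \cite{Be}, and we claim no priority for Theorem \ref{JL}. The main new
cases are the two quintics.

We follow the holomorphic 3-form through a chain of threefolds. The central one
is an auxiliary double octic $H$:
$$
\begin{array}{ccccccccc}
M_1&\text{---}&H&\text{---}&N&\text{---}&W&\text{---}&X_{240}\\
&&|&&|&&|&&|\\
&&A_\Lambda&&M_{-2}&&X_9&&X_{245}
\end{array}
$$
Each link is made of changes of variables and of replacements of one pencil of
surfaces by another with the same periods. The hardest link joins $M_1$ to $H$.
It rests on a product formula for the periods of a pencil of K3 surfaces,
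Proposition \ref{product}.

\begin{rmk}
Correspondences were constructed from fibrewise isogenies of elliptic curves by
Cynk and Meyer \cite{CM} and by Kapustka \cite{Ka}. B\"onisch, Golyshev and
Klemm \cite{BGK} use K3 pencils to identify periods of Calabi--Yau threefolds
with those of modular forms. Our method combines these ideas with a theorem of
Mukai \cite{Mu}.
\end{rmk}

\section{The relatives and their 3-forms}\label{forms}

Until Section \ref{last} we work over $\CC$. Let $X,X'$ be irreducible
threefolds and $\Gamma\subset X\times X'$ an irreducible threefold with
projections $p,p'$. For a rational 3-form $\Omega$ on $X$ put
$\Gamma_*\Omega=\mathrm{Tr}_{p'}\,p^*\Omega$ if both projections are dominant,
and $\Gamma_*\Omega=0$ otherwise. Extend this linearly to cycles. On
holomorphic forms of smooth projective threefolds, $\Gamma_*$ is the map
induced by the cohomology class of $\Gamma$.

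For non-zero forms we write $\Omega\to\Omega'$ if $\Gamma_*\Omega=c\,\Omega'$
for some cycle $\Gamma$ and some $c\in\CC^*$. This relation is transitive,
because traces commute with base change of function fields. We write
$\Omega\sim\Omega'$ if it holds in both directions. A form is equivalent to its
pull-back under any dominant rational map of threefolds. So a form involving
radicals may be read on any cover on which it is rational. We omit non-zero
constant factors in formulae for forms and periods.

A \emph{period} of a relative holomorphic form in a smooth projective family is
a germ obtained by integrating it over a flat homology class with complex
coefficients. If $\varphi$ is a Laurent polynomial and $\vol$ is the invariant
volume form of the torus, then the level sets $\varphi=t$ carry the form
$\vol/d\varphi$. In the cases below it is holomorphic on a smooth projective
model. By the residue theorem it then has the period
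$\sum_j\CT(\varphi^j)t^{-j-1}$, where $\CT$ is the constant term.

Let $\varphi_m=(x_1+\dots+x_m)(x_1^{-1}+\dots+x_m^{-1})$ on $(\CC^*)^m/\CC^*$.
The curve $E_z=\{\varphi_3=1/z\}$ is the universal elliptic curve over
$X_1(6)$. Its differential $\eta=z^{-1}\vol/d\varphi_3$ has the period
$$
g(z)=\sum_j\CT(\varphi_3^j)z^j=1+3z+15z^2+93z^3+\cdots,
$$
which satisfies $\bigl(z(1-z)(1-9z)g'\bigr)'+(9z-3)g=0$. The surfaces
$\varphi_4=t$ are birational to K3 surfaces \cite{Ve}. We denote their 2-form
by $\omega_t$ and put $\cD(t)=\sum_j\CT(\varphi_4^j)t^{-j-1}$. The level sets
of $\psi=\sum_{i=1}^3(x_i+x_i^{-1})$ are also birational to K3 surfaces
\cite{PS}. We need three known identities:
\begin{align}
\cD(t)&=-z\,g(z)^2\qquad\text{for } t=-\frac{(1-z)(1-9z)}z,\label{domb}\\
\cD(t)&=\frac1{t-4}\,
{}_3F_2\Bigl(\tfrac13,\tfrac12,\tfrac23;1,1;\frac{108t}{(t-4)^3}\Bigr),
\label{rogers}\\
\sum_j\frac{\CT(\psi^j)}{(2c)^{j+1}}&=y\,g(z)^2\qquad
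\text{for } y^2=z(1-z)(1-9z),\ c=\frac{1-9z^2}{2y}.\label{joyce}
\end{align}
See \cite{CZ,AvSZ} for the first, \cite{Ro} for the second and \cite{Jo,CTYZ}
for the third.

The holomorphic 3-form of $N$ is
$\Omega_N=\vol/\bigl(d(\sum x_i)\,d(\sum x_i^{-1})\bigr)$. Split the
coordinates into two blocks and eliminate their relative scale. This identifies
$N$ birationally with $\{\varphi_3=\varphi_3'\}$, as in \cite{HSGS}, and with
$\{\varphi_2=\varphi_4\}$. It gives
\begin{equation}\label{formN}
\Omega_N\ \sim\ \Omega_W:=\eta\wedge\eta'\wedge dz,\qquad
\Omega_N\ \sim\ \omega_t\wedge\frac{dt}{\sqrt{t(t-4)}},
\end{equation}
where $\eta,\eta'$ come from the two factors of $E_z\times E_z$. On the other
relatives we use the usual residue forms $\Omega_{M_e}$, $\Omega_9$,
$\Omega_{240}$ and $\Omega_{245}$.

\section{The fibration method}

Let $B$ be a smooth connected curve, which we shrink when convenient. Let
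$A\to B$ be a polarized family of abelian surfaces, with a relative 2-form
$\alpha\ne0$. Let $\cT$ be its transcendental local system. This is the
orthogonal complement, in $H^2(A_b,\QQ)$, of the N\'eron--Severi group of the
very general fibre.

\begin{pro}\label{method}
Assume that $\cT$ is absolutely irreducible. Let $\pi\colon S\to B$ be a
polarized family of K3 or abelian surfaces, with a relative $2$-form $\omega$.
If $\alpha$ and $\omega$ have a non-zero period in common, then
$\alpha\wedge\beta\sim\omega\wedge\beta$ for every rational $1$-form
$\beta\neq0$ on $B$.
\end{pro}

\begin{proof}
By passing to Kummer surfaces we may assume that the fibres of $S$ are K3
surfaces. The periods form local systems $P(\alpha)$ and $P(\omega)$ of
holomorphic functions. The first is isomorphic to $\cT_\CC^\vee$, hence
irreducible, so $P(\alpha)\subset P(\omega)$. By Deligne's semisimplicity
theorem, $V=\mathrm{Hom}(\cT,R^2\pi_*\QQ)$ is non-zero. By the theorem of the
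fixed part, $V$ has a Hodge structure of weight 0 for which the injection
$V\otimes\cT\to R^2\pi_*\QQ$ is a morphism of variations of Hodge structure
\cite[\S4]{De}. Both $\cT$ and $R^2\pi_*\QQ$ are effective with $h^{2,0}=1$. So
$V$ is spanned by one element $\phi$ of type $(0,0)$.

Write $\phi(\alpha)=h\omega$. Then $hP(\omega)=P(\alpha)\subset P(\omega)$.
Multiplication by $h$ has an eigenvector in a stalk of $P(\omega)$, so $h$ is
constant.

The invariant bilinear form on $\cT$ is unique up to a scalar. Hence $\phi$
multiplies the intersection form by a rational number $\lambda$, which is
positive by the Hodge--Riemann relations. For very general $b$, the map
$\phi_b$ is an isomorphism $T(A_b)\to T(S_b)$ of rational transcendental
lattices. Choose an isogeny $A_b\to A'$ whose degree $d$ makes $\lambda d/2$ a
square. It induces an algebraic isomorphism
$\chi\colon T(\mathrm{Km}\,A')\to T(A_b)$, with algebraic inverse, which
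multiplies the form by $d/2$. A rational multiple of $\phi_b\chi$ is therefore
a Hodge isometry. Mukai \cite{Mu} proved that Hodge isometries between the
rational transcendental lattices of projective K3 surfaces of Picard number at
least 11 are algebraic. Kummer surfaces have Picard number at least 17, so
$\phi_b$ is algebraic.

The relative Hilbert scheme of $A\times_BS$ has countably many components.
After a finite base change there is therefore a relative cycle inducing a
non-zero multiple of $\phi_b$ on one fibre, and hence on all fibres. It sends
$\alpha\wedge\beta$ to a non-zero constant multiple of $\omega\wedge\beta$. Its
transpose gives the opposite direction.
\end{proof}

We apply this to three kinds of families: the square of a non-isotrivial
elliptic curve, the product of two non-isotrivial elliptic curves which are not
geometrically isogenous, and $A_\Lambda$. The connected algebraic monodromy
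group then acts on $\cT_\CC$ as $\mathrm{SO}_3$ or $\mathrm{SO}_4$. So the
hypothesis on $\cT$ holds after every finite base change.

\section{The quintic $M_{-2}$}

Here a single change of variables is enough. Let
$$
N'=\{y\in\mathbb A^6\colon\sigma_1(y)=\sigma_5(y)=0,\ \sigma_6(y)=1\},
$$
a cover of $N$ of degree 6.

\begin{pro}\label{minus2}
The formula $x_i=y_i+y_i^{-1}$ defines a dominant rational map
$N'\dashrightarrow M_{-2}$ over $\QQ$. The pull-backs of $\Omega_N$ and
$\Omega_{M_{-2}}$ to $N'$ agree up to a non-zero constant.
\end{pro}

\begin{proof}
Write $Q(y)=\prod(y-y_i)=y^6+Ay^4+Cy^3+By^2+1$. Put $x=y+y^{-1}$,
$s=\frac12(A+B)-3$ and $e=\frac12(A-B)$. Then
$$
\prod(x-x_i)=Q(y)Q(y^{-1})=(x^3+sx+C)^2-e^2(x^2-4).
$$
So the symmetric functions of the $x_i$ are
$$
(\sigma_1,\dots,\sigma_6)=(0,\ 2s,\ -2C,\ s^2-e^2,\ -2sC,\ C^2+4e^2),
$$
and $2\sigma_5=\sigma_2\sigma_3$.

Let $\Delta$ be the Vandermonde determinant. On either quintic the 3-form is
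the contraction of $d\sigma_2\,d\sigma_3\,d\sigma_4\,d\sigma_6/\Delta$ with the
Euler vector field of the cone. Thus $\Omega_N$ pulls back to
$ds\,dC\,de/\Delta(y)$. To pull back $\Omega_{M_{-2}}$, scale the $x_i$ by
$\lambda$. The numerator becomes a constant multiple of
$$
d(s\lambda^2)\,d(C\lambda^3)\,d(e^2\lambda^4)\,d(e^2\lambda^6)
=4e^3\lambda^{14}\,ds\,dC\,de\,d\lambda .
$$
So $\Omega_{M_{-2}}$ pulls back to $e^3\,ds\,dC\,de/\Delta(x)$.

Now $\Delta(x)=\pm\Delta(y)\prod_{i<j}(1-y_iy_j)$. From
$y^6Q(y^{-1})-Q(y)=(B-A)y^2(y^2-1)$ we get
$\prod_{i,j}(1-y_iy_j)=(A-B)^6\prod_i(1-y_i^2)$. Therefore
$\Delta(x)=\pm8e^3\Delta(y)$.
\end{proof}

\section{The double octic $H$}\label{secH}

Let $H$ be the double cover of affine 3-space on which the form
$$
\Omega_H=\frac{dT\,dl\,dk}{\sqrt{T\,l(l-1)(l-T)(k-1)(k^3-T)}}
$$
is rational. We use three different pencils on $H$, which lead to $N$, to $M_1$
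and to $A_\Lambda$.

\begin{pro}\label{HN} We have $\Omega_H\sim\Omega_N$.
\end{pro}

\begin{proof}
Put $R(x)=(1+x)^3/x$ and
$$
a=\frac{T(k-1)}{k(k^2-T)},\qquad b=\frac{k^2(k-1)}{k^2-T}.
$$
This substitution is birational, with inverse $k=(1+b)/(1+a)$, $T=R(b)/R(a)$.
One computes
$$
\frac{da\,db}{ab}=\pm\frac{k^3-T}{k(k-1)(k^2-T)}\,\frac{dk\,dT}T,\qquad
R(b)=\frac{(k^3-T)^3}{k^2(k-1)(k^2-T)^2}.
$$
Hence $\Omega_H=\omega'\wedge db/b$, where
$$
\omega'=\frac{da\,dl}{\sqrt{a\,l(l-1)\bigl(l(1+a)^3-R(b)a\bigr)}}.
$$
For general $b$ the branch curve, including $l=\infty$, has bidegree $(4,4)$ in
$\PP^1\times\PP^1$. Its singularities are double points and one ordinary triple
point. So $\omega'$ is the 2-form of a K3 surface.

For large $R(b)$, expand in powers of $R(b)^{-1}$ and integrate over $|a|=1$,
$0\le l\le1$. This gives the period
$$
R(b)^{-1/2}\sum_j\binom{2j}j^2\binom{3j}j\bigl(16R(b)\bigr)^{-j}
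=R(b)^{-1/2}\,{}_3F_2\Bigl(\tfrac13,\tfrac12,\tfrac23;1,1;\frac{27}{4R(b)}\Bigr).
$$
Put $t=-4b$, so that $R(b)=(t-4)^3/16t$. By \eqref{rogers} this period is
$4\sqrt{t/(t-4)}\,\cD(t)$. Thus $\Omega_H=\omega''\wedge dt/\sqrt{t(t-4)}$,
where $\omega''$ has the period $\cD(t)$. By \eqref{domb}, each of $\omega''$
and $\omega_t$ shares a period with $z\,\eta\wedge\eta'$. Now apply Proposition
\ref{method} twice and use \eqref{formN}.
\end{proof}

For the second pencil write $\Omega_H=\alpha\wedge dT/T$, where
\begin{equation}\label{alpha}
\alpha=\frac{T^{1/4}\,dl}{\sqrt{l(l-1)(l-T)}}\wedge
\frac{T^{1/4}\,dk}{\sqrt{(k-1)(k^3-T)}}
\end{equation}
is a 2-form on a product of two elliptic curves. The first factor has the
period $T^{1/4}{}_2F_1(\frac12,\frac12;1;T)$.

\begin{lem}\label{J}
The differential $dk/\sqrt{(k-1)(k^3-T)}$ has the period
$T^{-1/6}{}_2F_1(\frac16,\frac12;\frac23;T)$.
\end{lem}

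\begin{proof}
Put $k=T^{1/3}\kappa$ and expand $(1-k)^{-1/2}$. We get the periods
$\sum_j\frac{(1/2)_j}{j!}\mu_jT^{j/3-1/6}$, where
$\mu_j=\oint\kappa^jd\kappa/\sqrt{1-\kappa^3}$. Choose the cycle so that
$\mu_0=1$ and $\mu_1=0$. Integration by parts gives $\mu_2=0$ and
$(j+\frac52)\mu_{j+3}=(j+1)\mu_j$. So only the terms
$\mu_{3i}=(\frac13)_i/(\frac56)_i$ survive, and they give the stated series.
\end{proof}

Put $T=e^s$ and $h=\sinh(s/2)$. In the variable $s$, the hypergeometric
equations for the two factors of \eqref{alpha} read
\begin{equation}\label{legendre}
(hu')'+\tfrac1{16}hu=0,\qquad (h\tilde u')'+\tfrac5{144}h\tilde u=0 .
\end{equation}
Both hypergeometric equations are irreducible. So all their solutions are
periods, and \emph{every product $u\tilde u$ is a period of $\alpha$}. Both
curves have infinite monodromy at $T=1$, and only the first has infinite
monodromy at $T=0$. Hence they are non-isotrivial and not geometrically
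isogenous.

\section{The quintic with 130 nodes}

The aim of this section is the following result.

\begin{thm}\label{M1} We have $\Omega_{M_1}\sim\Omega_H$.
\end{thm}

In \S\ref{pencil} we map $M_1$ onto a pencil of K3 surfaces and reduce the
theorem to a statement about one period. That statement is proved in
\S\ref{pf}, using the differential equation of \S\ref{ode}.

\subsection{A pencil of K3 surfaces}\label{pencil}

Let $\zeta=e^{2\pi i/3}$. On $\{\sigma_1=0\}$ we use the coordinates
$b,m_1,\dots,m_4$ defined by
$$
x_j=\tfrac b2+\zeta^jm_1+\zeta^{-j}m_2,\qquad
x_{3+j}=-\tfrac b2+\zeta^jm_3+\zeta^{-j}m_4\qquad(j=0,1,2).
$$
Put $\mu=m_1m_2$ and $\nu=m_3m_4$. The numbers $x_j-\frac b2$ are the roots of
$X^3-3\mu X-(m_1^3+m_2^3)$, and similarly for the second triple. Multiplying
the two cubics shows that $-\frac13(\sigma_5+\sigma_2\sigma_3)$ equals
$$
(m_1^3+m_2^3)(\mu+2\nu)+(m_3^3+m_4^3)(2\mu+\nu)
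+(\mu-\nu)\bigl(b^3+3(\mu+\nu)b\bigr).
$$
We write this as $a_1+a_2+a_3-a_0$, where
\begin{align*}
a_1&=m_1^3(\mu+2\nu)+m_3^3(2\mu+\nu),& a_3&=(\mu-\nu)b^3,\\
a_2&=m_2^3(\mu+2\nu)+m_4^3(2\mu+\nu),& a_0&=-3(\mu^2-\nu^2)b .
\end{align*}
Put $U_i=a_i/a_0$, $T=-(m_1/m_3)^3$ and $r=\mu/\nu=(v-1)/(v+1)$, and let
\begin{equation}\label{curve}
x=\frac{r+2}{2r+1}=\frac{3v+1}{3v-1},\qquad y=r^3x .
\end{equation}
Then $a_1=m_3^3\nu(2r+1)(1-Tx)$ and $a_2=m_4^3\nu(2r+1)(1-y/T)$. Also
$(1-x)(1-y)=-(r-1)^2(r+1)^3/(2r+1)^2$. So $M_1$ maps to the threefold
\begin{equation}\label{hesse}
U_1+U_2+U_3=1,\qquad 27\,U_1U_2U_3=\frac{(1-Tx)(1-y/T)}{(1-x)(1-y)}=1-w,
\end{equation}
where
\begin{equation}\label{w}
w=\frac{(T-1)(Tx-y)}{T(1-x)(1-y)}
=\frac{(1-T)(9v^2-1)\bigl((v+1)^3-T^{-1}(v-1)^3\bigr)}{32v^3}.
\end{equation}

Up to functions of $r$ and $T$, the functions $U_1$ and $U_2$ are the monomials
$m_3^2/m_4b$ and $m_4^2/m_3b$. Together with $r$ and $T$, these monomials are
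multiplicatively independent. Hence the invariant volume form on the torus of
$\PP^4$ is a constant multiple of $d\log r\,d\log T\,d\log U_1\,d\log U_2$.
Moreover $\mu\nu b/a_0=-r/3(r^2-1)$ and $dr/(r^2-1)=-dv/2v$. It follows that
our map is dominant, and that $\Omega_{M_1}$ is the pull-back of
$$
\omega\wedge\frac{dT}T,\qquad\text{where}\quad
\omega=\frac{dU_3}{U_3(U_1-U_2)}\wedge\frac{dv}v .
$$

Fix a general $T$. The substitution $X_1=-v^2U_1U_2$, $X_2=v^3U_1^2U_2$ turns
\eqref{hesse} into
$$
X_2^2+vX_1X_2+KX_2=X_1^3,\qquad K=v^3(1-w)/27,
$$
and $\omega$ into $dX_1\,dv/(2X_2+vX_1+K)$. Here $K$ is a polynomial in $v$ of
degree 5, with $K(0)\ne0$. The discriminant $K^3(v^3-27K)$ has degree 20. The
singular fibres at finite $v$ are multiplicative, and at $v=\infty$ the
discriminant has order 4. So this is an elliptic K3 surface with holomorphic
2-form $\omega$.

Let $F={}_2F_1(\frac13,\frac23;1;\cdot\,)$. Taking constant terms shows that
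the curve \eqref{hesse} has the period $F(1-w)$. The hypergeometric equation
\begin{equation}\label{F}
w(1-w)F''+(1-2w)F'=\tfrac29F
\end{equation}
is irreducible and invariant under $w\mapsto1-w$. So $F(w)$ is a period too,
taken over a class which is invariant around $w=0$. For small $s=\log T\ne0$,
the function $w$ is small and non-zero on the circle $|v|=\frac12$. Hence
$$
\Pi(s)=\frac1{2\pi i}\oint_{|v|=1/2}F(w)\,\frac{dv}v
$$
is a period of $\omega$. It is holomorphic at $s=0$, with $\Pi(0)=1$. It is
even, because $w$ is invariant under $(v,T)\mapsto(-v,T^{-1})$.

\begin{pro}\label{product}
The function $\Pi$ is a linear combination of products $u\tilde u$ of solutions
of \eqref{legendre}.
\end{pro}

Given this, $\Pi$ is a common period of $\omega$ and of the form $\alpha$ in
\eqref{alpha}. Theorem \ref{M1} then follows from Proposition \ref{method}.

\subsection{A differential equation}\label{ode}

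Let $\vartheta=T\partial_T=\partial_s$ and $n=3\vartheta$. Consider the
operator
\begin{align*}
L={}&(2n+3)(n-1)^2(n-2)^2\circ T+(2n-3)(n+1)^2(n+2)^2\circ T^{-1}\\
&-\bigl(4n^5-2n^3-\tfrac{31}2n\bigr).
\end{align*}

\begin{lem}\label{Lprod}
If $u,\tilde u$ solve \eqref{legendre}, then $L(u\tilde u)=0$.
\end{lem}

\begin{proof}
Put $P=u\tilde u$ and $V=h(u'\tilde u-u\tilde u')$. The two constants in
\eqref{legendre} have sum $\frac7{72}$ and difference $\frac1{36}$. So
$$
V'=-\tfrac1{36}hP,\qquad
\bigl(h(hP')'+\tfrac7{72}h^2P\bigr)'+\tfrac7{72}h^2P'=\tfrac1{36}hV .
$$
Apply $\vartheta^2-\frac14$ to the second equation. Since $h''=h/4$, its right
side becomes $-\frac1{1296}(h^2P'+3hh'P)$. Inserting $4h^2=T-2+T^{-1}$, we get
$O_1(TP)-2O_0P+O_{-1}(T^{-1}P)=0$, where
$$
O_\epsilon=(\vartheta^2-\tfrac14)(\vartheta-\tfrac\epsilon2)
(\vartheta^2-\epsilon\vartheta+\tfrac7{36})
+\tfrac1{1296}(\vartheta+\tfrac\epsilon2).
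$$
Now $O_{\pm1}=(\vartheta\pm\frac12)(\vartheta\mp\frac13)^2
(\vartheta\mp\frac23)^2$ and
$O_0=\vartheta^5-\frac1{18}\vartheta^3-\frac{31}{648}\vartheta$.
Multiplying by 486 gives $LP=0$.
\end{proof}

\begin{lem}\label{LPi} We have $L\Pi=0$.
\end{lem}

\begin{proof}
We write $L(F(w))$ as a derivative with respect to $v$. At first regard $x,y,T$
as independent variables. Put $G=F(w)$, using the first expression in
\eqref{w}, and let $A=x\partial_x$, $B=y\partial_y$. With
$(p_1,\dots,p_4)=(T,Tx,1,y)$, the function $w$ is the cross ratio
$$
w=\frac{(p_1-p_3)(p_2-p_4)}{(p_1-p_2)(p_3-p_4)}.
$$
Write $\partial_i=\partial/\partial p_i$. Equation \eqref{F} says that
$$
(p_1-p_2)^2\partial_1\partial_2G=(p_3-p_4)^2\partial_3\partial_4G=\tfrac29G .
$$
In our variables this reads
\begin{equation}\label{second}
A^2G=\vartheta AG-\frac{2x}{9(1-x)^2}G,\qquad
B^2G=-\vartheta BG-\frac{2y}{9(1-y)^2}G .
\end{equation}
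Next let
\begin{align*}
J_+&=p_1^2\partial_1+p_2^2\partial_2=T\bigl(\vartheta+(x-1)A\bigr),\\
J_-&=\partial_1+\partial_2=T^{-1}\bigl(\vartheta+(x^{-1}-1)A\bigr).
\end{align*}
The M\"obius invariance of $w$ gives
$J_\pm G=\bigl(\vartheta+(1-y^{\pm1})B\bigr)G$. On the other hand
$J_\mp J_\pm=\vartheta^2\pm\vartheta+(p_1-p_2)^2\partial_1\partial_2$.
Combining these two facts, we obtain
\begin{equation}\label{shift}
(n\mp1)(n\mp2)(T^{\pm1}G)=
9\bigl(\vartheta+(x^{\mp1}-1)A\bigr)\bigl(\vartheta+(1-y^{\pm1})B\bigr)G .
\end{equation}

Now restrict to the curve \eqref{curve}. Put $\delta=v\partial_v$, $p=9v^2-1$
and $q=v^2-1$. Then
$$
\frac{\delta x}x=-\frac{6v}p,\quad \frac{\delta y}y=\frac{48v^3}{pq},\quad
\frac x{(1-x)^2}=\frac p4,\quad \frac y{(1-y)^2}=\frac{pq^3}{256v^6},
$$
and $1-y=16v^3/(v+1)^3(3v-1)$. Define
$$
G_0=G,\quad G_1=6AG,\quad G_2=\frac{48v^3}qBG,\quad G_3=\frac{288v^3}qABG .
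$$
The operator $n$ commutes with $\delta$ and with functions of $v$, so we may
treat it as a constant. From \eqref{second} we get
\begin{equation}\label{system}
\begin{aligned}
\delta G_0&=(G_2-vG_1)/p,\\
\delta G_1&=2vG_0+(G_3-2nvG_1)/p,\\
\delta G_2&=-2qG_0+\Bigl(\frac{v^2-3}q-\frac{16nv^3}{pq}\Bigr)G_2-\frac vpG_3,\\
\delta G_3&=-2qG_1+2vG_2+\frac{v^2-2nv-3}qG_3 .
\end{aligned}
\end{equation}
The right side of \eqref{shift} equals
$$
n^2G_0\mp\frac n{3v\pm1}G_1\pm\frac{n(v\mp1)}{(v\pm1)^2(3v\mp1)}G_2
-\frac{v\mp1}{(v\pm1)^2p}G_3 .
$$
Put $e_1=2n^3-5n$ and $e_2=3n^2-6$, so that
$(2n\pm3)(n\mp1)(n\mp2)=e_1\mp e_2$. Then
$$
LG=\ell_0G_0+\frac{\ell_1}pG_1+\frac{\ell_2G_2+\ell_3G_3}{pq^2},
$$
where
\begin{align*}
\ell_0&=\tfrac{31}2n-8n^3,&
\ell_2&=-16ne_1v^3-2ne_2(3v^4+6v^2-1),\\
\ell_1&=2ne_1+6ne_2v,&
\ell_3&=-2e_1(v^3+3v)-2e_2(3v^2+1).
\end{align*}
Finally, let
\begin{align*}
c_0&=\tfrac14\bigl(-27v-15n+3v^{-1}+nv^{-2}\bigr),\\
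c_1&=\tfrac{15}8-(2n^3-5n)v^{-1}+(\tfrac{15}8-n^2)v^{-2},\\
c_2&=-\tfrac32v+2n^3-\tfrac{11}4n+(\tfrac32-n^2)v^{-1}-\tfrac14nv^{-2},\\
c_3&=\tfrac38-\tfrac12nv^{-1}+(n^2-\tfrac{15}8)v^{-2}.
\end{align*}
Comparing coefficients of powers of $v$ verifies the four identities
\begin{align*}
\ell_0&=\delta c_0+2vc_1-2c_2,\\
\ell_1&=p(\delta c_1-2c_3)-2nvc_1-vc_0,\\
\ell_2&=p\bigl(q\,\delta c_2-(v^2+3)c_2\bigr)-16nv^3c_2+q^2c_0+2vpqc_3,\\
\ell_3&=p\bigl(q\,\delta c_3-(v^2+2nv+3)c_3\bigr)+q^2c_1-vqc_2 .
\end{align*}
By \eqref{system} they say exactly that
$$
LG=\delta\Bigl(c_0G_0+c_1G_1+\frac{c_2G_2+c_3G_3}q\Bigr).
$$
For small $s$ the bracket is holomorphic and single valued near $|v|=\frac12$.
Integrating against $dv/v$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{product}}\label{pf}

Expanding $T^{\pm1}=e^{\pm s}$ gives
$$
L(s^j)=486\,j^3(j-1)(j-2)\,s^{j-3}+\text{terms of higher order}.
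$$
So a non-zero power series killed by $L$ has order 0, 1 or 2. The even power
series killed by $L$ therefore form a space of dimension at most 2. By Lemma
\ref{LPi} it contains $\Pi$.

The equations \eqref{legendre} are invariant under $s\mapsto-s$ and have
exponents $0,0$ at $s=0$. So the first has an even solution $u_0$ with
$u_0(0)=1$, and a solution $u_1$ such that $u_1-u_0\log s$ is an even power
series. Define $\tilde u_0,\tilde u_1$ in the same way. Then $u_0\tilde u_0$
and $u_1\tilde u_0-u_0\tilde u_1$ are even power series, and $L$ kills them by
Lemma \ref{Lprod}.

If they were linearly dependent, $u_1/u_0-\tilde u_1/\tilde u_0$ would be
constant. Both pairs have Wronskian $1/2h$, so differentiating would give
$u_0=\tilde u_0$. This is impossible, since $\frac1{16}\ne\frac5{144}$. Hence
$\Pi$ lies in their span. \qed

\section{Further relatives}

\subsection{The Hulek--Verrill threefold}

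\begin{pro}\label{X9} We have $\Omega_9\sim\Omega_W$.
\end{pro}

\begin{proof}
Write $X_9$ as $\sum_{i=0}^5x_i=9x_0^{-1}+\sum_{i=1}^5x_i^{-1}=0$. As in
\eqref{formN}, it is birational to $(x_0+x_1)(9x_0^{-1}+x_1^{-1})=\varphi_4$,
and $\Omega_9=\omega_t\wedge dt/\sqrt{(t-4)(t-16)}$. In the variable $z$ of
\eqref{domb} we have $t-4=-(1-3z)^2/z$ and $t-16=-(1+3z)^2/z$. So the second
factor is $\pm dz/z$. By \eqref{domb} and Proposition \ref{method} we may
replace $\omega_t$ by $z\,\eta\wedge\eta'$.
\end{proof}

\subsection{The two double octics}

\begin{pro}\label{octics} We have $\Omega_{245}\sim\Omega_{240}\to\Omega_W$.
\end{pro}

\begin{proof}
In the chart $x+y+z+t=1$ the two octics are, up to constants, the products of
$y(1-2y)t(1-t)$ with $xz(1-2x)(1-2z)$ and with $xz(1-x)(2x+z-1)$. Fix $y$ and
$t$, and put $a=x+z$, $b=1-a$. Taking $X=2x-a$ in the first case and $X=2x-1$
in the second, we get double covers of the $X$-line branched at the roots of
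$$
(X^2-a^2)(X^2-b^2)\quad\text{and}\quad
\bigl(X^2-(a+b)^2\bigr)\bigl(X^2-(a-b)^2\bigr).
$$
Use the substitutions $U=(X+ab/X)^2$ and $U=(a+b)^2-X^2$ respectively. They
turn both differentials into constant multiples of
$dU/\sqrt{U(U-(a+b)^2)(U-4ab)}$. Hence $\Omega_{245}\sim\Omega_{240}$.

On $X_{240}$ substitute $\frac14+\frac18(x_i+x_i^{-1})$, $i=1,2,3$, for
$x,y,z$. With $\psi=2c$ this gives
$$
\Omega_{240}\sim\frac{\vol}{d\psi}\wedge\frac{dc}{\sqrt{(c-1)(c+3)}} .
$$
From now on $z$ is again the parameter of $E_z$. In \eqref{joyce} put $z=\xi^2$
and $y=\xi\rho$, so that $\rho^2=(1-\xi^2)(1-9\xi^2)$. One checks that
$$
\frac{dc}{\sqrt{(c^2-1)(c^2-9)}}=\pm\frac{2\,d\xi}\rho,\qquad
4\xi^2(c+1)(c-3)=\Bigl(1-3\xi^2-\frac{2\xi(1+3\xi^2)}\rho\Bigr)^2 .
$$
Write $\Theta(R)=R\,\eta\wedge\eta'\wedge d\xi$. Proposition \ref{method} and
the trace to the $\xi$-line give
$$
\Omega_{240}\sim\Theta\bigl(1-3\xi^2-2\xi(1+3\xi^2)/\rho\bigr)
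\to\Theta(1-3\xi^2).
$$

The trace of the last form to the $z$-line is zero, so we first apply a
symmetry. The equation for $G(\xi)=g(\xi^2)$ is $(QG')'+\frac15Q''G=0$, where
$Q=\xi(1-\xi^2)(1-9\xi^2)$. Its left side is, up to a constant, the second
transvectant of $Q$ and $G$, regarded as forms of degrees $6$ and $-2$. The
involution $\iota(\xi)=(1-\xi)/(1+3\xi)$ permutes the roots
$0,\infty,\pm1,\pm\frac13$ of the sextic $Q$. So
$G\mapsto(1+3\xi)^{-2}G\circ\iota$ preserves the solutions. Thus
$\iota^*(\eta\wedge\eta')$ and $(1+3\xi)^4\eta\wedge\eta'$ have the same
periods, and Proposition \ref{method} gives
$\Theta(R)\sim\Theta\bigl((1+3\xi)^2R\circ\iota\bigr)$. In particular
$\Theta(1-3\xi^2)\sim\Theta(-2+12\xi+6\xi^2)$. The trace of this form to the
$z$-line is $12\,\Omega_W$.
\end{proof}

\subsection{The Shimura curve of discriminant 6}

The group $\cO^1/\pm1$ has signature $(0;2,2,3,3)$, and it has index 2 in a
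triangle group of type $(2,6,6)$ \cite{Ta}. Its modular forms of weight 4 are
the multiples of one form $f^*$, the Jacquet--Langlands transfer of $f$. The
fibre of $A_\Lambda$ over $\tau$ is $\CC^2/\cO\binom\tau1$. By the
Eichler--Shimura isomorphism, the form
$\Omega^*=f^*(\tau)\,d\tau\,dz_1\,dz_2$ and its conjugate span a rational Hodge
substructure of $H^3(A_\Lambda)$. This is the Hodge structure attached to
$f^*$.

\begin{thm}\label{JL}
We have $\Omega_N\sim\Omega^*$. Hence some $3$-cycle on $Y\times A_\Lambda$
maps $H^3(Y)$ isomorphically onto the Hodge structure attached to $f^*$.
\end{thm}

\begin{proof}
We use the third pencil on $H$:
$$
\Omega_H=\omega\wedge\frac{dl}{\sqrt{l(l-1)}},\qquad
\omega=\frac{dT\,dk}{\sqrt{T(l-T)(k-1)(k^3-T)}} .
$$
For general $l$ the branch curve is a plane sextic. Its singularities are
double points and one point of type $D_5$. So $\omega$ is the 2-form of a K3
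surface. Integrate the series of Lemma \ref{J} against $dT/\sqrt{T(l-T)}$ over
a Pochhammer contour around $0$ and $l$. This gives the period
$$
l^{-1/6}{}_3F_2(\tfrac16,\tfrac12,\tfrac13;\tfrac23,\tfrac56;l)
=l^{-1/6}{}_2F_1(\tfrac1{12},\tfrac14;\tfrac56;l)^2,
$$
where the equality is Clausen's formula.

This ${}_2F_1$ has exponent differences $\frac16,\frac12,\frac16$ at
$0,1,\infty$. So we may take $l=l(\tau)$ to be a Hauptmodul of the triangle
group, with $\tau$ a ratio of two solutions. The Wronskian is
$l^{-5/6}(1-l)^{-1/2}$. Hence our period is $l'(\tau)/(l\sqrt{1-l})$ times a
polynomial in $\tau$ of degree at most 2. These polynomials are the periods of
$dz_1\,dz_2$. Proposition \ref{method} gives
$$
\Omega_H\sim\frac{l'(\tau)^2}{l^{3/2}(1-l)}\,d\tau\,dz_1\,dz_2 .
$$
The curve $\cO^1\backslash\mathbb H$ is the double cover of the $l$-line
branched at the two points of order 6. So $\sqrt l$ is a function on it, and
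the coefficient above is a meromorphic form of weight 4 for $\cO^1$. By
Proposition \ref{HN} the 3-form is a multiple of the image of $\Omega_N$ under
a cycle. It is therefore holomorphic, and so it is a multiple of $\Omega^*$.
\end{proof}

\section{Correspondences over $\QQ$}\label{last}

The level of $f$ is squarefree, so $f$ has no complex multiplication. By Ribet
\cite{Ri}, the image of $\rho_f$ is then open in $\mathrm{GL}_2(\QQ_\ell)$.

\begin{thm}\label{main}
Let $X$ be a smooth projective model over $\QQ$ of $M_1$, $M_{-2}$, $X_9$,
$X_{240}$ or $X_{245}$. Then some $3$-cycle on $Y\times X$, defined over $\QQ$,
induces an injection $H^3(Y)\to H^3(X)$. In particular, any two of the
relatives of $N$ named in \cite{HSGS} are in correspondence over $\QQ$.
\end{thm}

\begin{proof}
The Hodge structure $H^3(Y,\QQ)$ is simple. So it is enough to find a cycle
$\Gamma$ over $\QQ$ with $\Gamma_*\Omega_N\ne0$. This condition does not depend
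on the model $X$. For $M_{-2}$ we take the image of $N'$, by Proposition
\ref{minus2}.

In the other cases we may assume that $X$ is rigid, with $H^3(X)\cong\rho_f$.
For $M_1$, a suitable cycle over $\CC$ is given by Proposition \ref{HN} and
Theorem \ref{M1}. For $X_9$ it is given by Proposition \ref{X9}. For the double
octics, Proposition \ref{octics} gives a cycle which is non-zero on
$H^{3,0}(X)$. Its transpose is then non-zero on $H^3(Y)$.

Cohomology classes are constant in connected families of cycles. So we may
specialize $\Gamma$ to a cycle over a finite Galois extension $K$ of $\QQ$. It
induces a non-zero endomorphism of $\rho_f$ which commutes with
$\mathrm{Gal}(\overline\QQ/K)$. Since the image of this group is open, the
endomorphism is a scalar. It therefore commutes with
$\mathrm{Gal}(\overline\QQ/\QQ)$, and all conjugates of $\Gamma$ induce the
same map. Their sum is the required cycle.

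For $\widetilde N$, $W$ and $\mathcal Z_{A_3}$ such cycles are given in
\cite{HSGS}. To pass from one relative to another, compose the transpose of one
cycle with the other cycle. This identifies the two copies of $\rho_f$, because
${}^t\Gamma\circ\Gamma$ is non-zero on $H^{3,0}(Y)$ by the Hodge--Riemann
relations.
\end{proof}

\begin{cor}\label{tate}
Let $V_1,\dots,V_m$ be rigid models over $\QQ$ of varieties among $N$,
$\widetilde N$, $W$, $\mathcal Z_{A_3}$ and those of Theorem \ref{main}.
Repetitions are allowed. Then the Tate conjecture holds for
$V_1\times\dots\times V_m$, in every codimension and over every number field.
\end{cor}

\begin{proof}
By taking norms we may enlarge the number field. The Lefschetz theorems show
that the even cohomology of each $V_i$ is spanned by algebraic classes. We may
assume that these are defined over our field. The odd cohomology is
$H^3(V_i)\cong\rho_f$. By the K\"unneth formula it remains to treat Tate
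classes in tensor products of some of the $H^3(V_i)$.

Such a class is invariant under $\mathrm{SL}_2$. By classical invariant theory
it is a linear combination of products of the alternating tensors in the spaces
$H^3(V_i)\otimes H^3(V_j)$. The alternating tensor in $H^3(Y)\otimes H^3(Y)$ is
a K\"unneth component of the diagonal. It is algebraic because all the other
components are. The cycles of Theorem \ref{main} carry it to a non-zero
alternating tensor in $H^3(V_i)\otimes H^3(V_j)$.
\end{proof}

\begin{rmk}
\begin{enumerate}
\item The cycle for $M_{-2}$ is explicit. The others pass through Mukai's
theorem, and we have no equations for them.
\item We do not prove that an arbitrary relative is in correspondence with $N$.
The method needs a suitable pencil of surfaces, which has to be found in each
case. We also leave open the examples of levels 21 and 50 listed at the end of
\cite{HSGS}. For the periods of the example of level 25 see \cite{BGK}.
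\end{enumerate}
\end{rmk}

\end{document}
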